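\documentclass[aps,prd,onecolumn,11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{The zero-overlap fixed point of spin glass field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Replicated field theory is applied to the glassy phase of the short-range Ising spin glass, for overlaps and momenta far below the scale set by the small mass. This region has a renormalization group of its own, with upper critical dimension six. We compute its one-loop flow around the full Parisi solution, and thereby sum the leading small-overlap logarithms of all loop orders. For $d=6-\epsilon$ there is an infrared stable fixed point, different from the critical one. To first order in $\epsilon$, the order parameter function starts as $q(x)\sim x^{1+0.201\epsilon}$, so the overlap distribution has an integrable singularity at the origin. The zero-overlap propagator behaves as $p^{-\zeta}$ with $\zeta=4-0.657\epsilon$, in place of the conjectured $4-\epsilon/3$. We also obtain the crossover functions, the logarithmic corrections in six dimensions, and the exponents of the magnetic field and of bond chaos.
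\end{abstract}
\maketitle

\section{Introduction}

Parisi's solution \cite{MPV} describes the mean field spin glass by an order parameter function $q(x)$, whose inverse gives the overlap distribution $P(q)=dx/dq$. If this replica symmetry broken (RSB) picture, rather than the droplet one \cite{FH}, applies to the short-range model, then the whole glassy phase is massless and has exponents of its own. Two of them concern nearly orthogonal states:
\begin{equation}\label{defs}
q(x)\sim x^{\rho}\quad(x\to0),\qquad\qquad G^{00}_{11}(p)\sim p^{-\zeta}\quad(p\to0).
\end{equation}
Here $G^{00}_{11}$ is the correlation function of the local overlap of two replicas whose total overlap is zero. The Gaussian approximation gives $\rho=1$ and $\zeta=4$ \cite{DK,beyond}.

The zero-overlap correlation function is measured in large simulations \cite{Janus,JRY}. Read has shown that, within RSB theory, it also characterizes the metastate: the logarithm of the number of pure states distinguishable in a window grows as its size to the power $d-\zeta$ \cite{Read,NRS}. To our knowledge $\zeta$ has not been derived below six dimensions. The standing proposal, due to De~Dominicis, Kondor and Temesv\'ari \cite{DKT93}, expresses it by the critical exponent $\eta$:
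\begin{equation}\label{conj}
\zeta_{\rm conj}=\tfrac12(d+2-\eta)=4-\tfrac13\epsilon+\dots,\qquad \epsilon=6-d .
\end{equation}
Its authors later described the underlying analysis as incomplete \cite{TDK99}. Similar scaling rules are used in Ref.~\cite{DGMMZ}. The existing renormalization group (RG) calculations for this model expand around replica symmetric states, at the critical point \cite{HLC,PT,T17} or on the Almeida-Thouless line \cite{BR,CY,HR}.

The most advanced loop calculation inside the RSB phase is that of Temesv\'ari \cite{T14}, who obtained $q(x)$ to two-loop order. With $q_1$ the plateau value, $x_1$ the breakpoint and $r=x/x_1$, his six-dimensional result is
\begin{equation}\label{old}
q(x)/q_1=r-\big[\tfrac14(r-r^3)+\tfrac43(r-r^4)\big]x_1\ln x_1+O(x_1).
\end{equation}
He pointed out that momenta of the order of the small mass produce terms which, in his scheme, receive contributions from every loop order. These terms were not summed, and the small momentum behavior of $G^{xx}_{11}$ across $d=6$ was posed as an open problem.

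We sum the far infrared terms that dominate at small $x$, and solve the latter problem for $x=0$. The remainder in (\ref{old}) turns out to contain $x_1r\ln r$. This is the first term of a series governed by a new fixed point, and the series changes both exponents in (\ref{defs}); see Eqs.~(\ref{rho}) and (\ref{zeta}). The framework is that of Ref.~\cite{T14}: perturbative replica field theory, with a Parisi order parameter that is continuous at small $x$. The results are RG results at one-loop order, not theorems about the lattice model.

Section~\ref{model} defines the model and its power counting, and Sec.~\ref{free} gives the propagators we need. The one-loop terms are evaluated in Sec.~\ref{loop}. Section~\ref{order} contains the flow equations and the order parameter function above, at and below six dimensions. The zero-overlap propagator and the remaining exponents are treated in Sec.~\ref{prop}, and Sec.~\ref{disc} discusses the results. Appendix~\ref{A} evaluates two integrals. Appendix~\ref{B} rederives the logarithm in $q(x)$ by a second method.

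\section{The replicated field theory and its small-overlap scaling}\label{model}

The fields are $\phi_{\alpha\beta}=\phi_{\beta\alpha}$ with $\phi_{\alpha\alpha}=0$, the replica number $n$ goes to zero, and
\begin{equation}\label{L}
\mathcal L=\int d^d\mathbf r\,\Big[\frac Z4\sum_{\alpha\beta}(\nabla\phi_{\alpha\beta})^2-\frac\tau2\sum_{\alpha\beta}\phi_{\alpha\beta}^2-\frac w6\Tr\phi^3-\frac u{12}\sum_{\alpha\beta}\phi_{\alpha\beta}^4\Big].
\end{equation}
We put $Z=1$ except where scales are compared, and write $\int_p=\int d^dp/(2\pi)^d=K_d\int dp\,p^{d-1}$. The purely cubic model of Ref.~\cite{T14} is included. For $d<8$, its modes around the large mass $2wq_1$ generate the coupling \cite{GMB,beyond}
\begin{equation}\label{ugen}
u=12w^4\int_p\frac1{p^4(p^2+2wq_1)^2}>0 ,
\end{equation}
and (\ref{L}) is its effective Lagrangian at lower momenta.

The tree equation of state, $2\tau q_{\alpha\beta}+w(q^2)_{\alpha\beta}+\frac23uq_{\alpha\beta}^3=0$, gives
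\begin{equation}\label{tree}
q(x)=\frac{w}{2u}\,x\quad(x<x_1),\qquad \tau=w\int_0^1dx\,q(x).
\end{equation}
Define $c=w/(2\sqrt u)$. The small mass scale is $m_s=cx_1$, so that $m_s^2=uq_1^2=x_1wq_1/2$.

An ultrametric matrix $X$ has eigenvalues $\hat X_k=X_{\alpha\alpha}-kX(k)-\int_k^1X(x)dx$, where $0\le k\le x_1$ and $k=0$ belongs to the constant vector. Since $\partial_k\hat X_k=-kX'(k)$, its trace per replica is
\begin{equation}\label{trace}
X_{\alpha\alpha}=X(0)+\T\hat X,\qquad \T\hat X\equiv\hat X_{x_1}-\int_0^{x_1}\frac{dk}k\,\partial_k\hat X_k .
\end{equation}
By (\ref{tree}), the matrix $\lambda=-\tau-wq$ has eigenvalues $\lambda_k=uq(k)^2=c^2k^2$. The inverse propagator acts as
\begin{equation}\label{M}
(M\phi)_{\alpha\beta}=(p^2-2uq_{\alpha\beta}^2)\phi_{\alpha\beta}+(\lambda\phi+\phi\lambda)_{\alpha\beta},\qquad\alpha\ne\beta,
\end{equation}
and its replicon eigenvalues are $p^2+c^2(k^2+l^2-2x^2)$ with $k,l\ge x$.

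These eigenvalues show that $x$, like $q$, scales as a momentum. Label the Parisi blocks of some size $m\ll x_1$ by $A,B,\dots$. The part of the order parameter with $x<m$ is a matrix $Q_{AB}$, constant on each pair of blocks. For such a field every replica sum is $m$ times a sum over blocks. Measure lengths in units of $1/\kappa$, and $Q$ and $m$ in units of
\begin{equation}\label{scales}
q_\kappa=\kappa\sqrt{Z/u},\qquad x_\kappa=\kappa\sqrt{Zu}/w .
\end{equation}
The $Z$, $w$ and $u$ terms of (\ref{L}) then contain no parameter except a common factor $Z^3\kappa^{d'}/w^2$, with $d'=6-d$. The loop parameter is therefore
\begin{equation}\label{g}
g=K_d\,w^2\kappa^{-\epsilon}/Z^3 ,
\end{equation}
and it is marginal in six dimensions, even though $\kappa$ lies below both mass scales.

In this counting, a term with $i$ replica sums, $j$ fields and $s$ gradients has dimension $i+j+s$. Flipping all spins of one block is a symmetry, so each block index must occur an even number of times. A sum over an index that does not occur gives $n=0$. The only terms of dimension at most six are thus
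\[
\sum Q_{AB}^2\quad(\text{dimension }4),\qquad\quad \sum(\nabla Q_{AB})^2,\quad\Tr Q^3,\quad\sum Q_{AB}^4\quad(\text{dimension }6).
\]
The mass term needs no tuning. By (\ref{tree}), a shift of $\tau$ is absorbed in $\int_0^1q$ and changes neither the slope of $q(x)$ nor the replicon spectrum. Ward identities keep the lowest replicon massless to all orders \cite{Ward}. We therefore need the renormalization of $Z$, $w$ and $u$ only.

The ordering of terms by the number of replica sums is borrowed from the functional RG of disordered systems \cite{LW,TT}. Here each block carries a full Parisi hierarchy inside it, and this must be kept exactly.

\section{The free propagator}\label{free}

Take several groups $A,B,\dots$ of $n_A,n_B,\dots$ replicas. Each is in the state (\ref{tree}), and their mutual overlap is zero. We keep the leading order in the group sizes. The operator (\ref{M}) does not mix different pairs of groups.

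\subsection{Fields joining two groups}

For $\alpha\in A$ and $\beta\in B\ne A$, the eigenvalues of $M$ are $p^2+\lambda_k+\lambda_l$. For $p\ll m_s$ we may send $x_1\to\infty$ at fixed $c$. Equation (\ref{trace}) then reproduces the Gaussian result \cite{DK,beyond}
\begin{equation}\label{G00}
G^{00}_{11}=\T_k\T_l\,\frac1{p^2+\lambda_k+\lambda_l}=\int_0^\infty\!\!\int_0^\infty\frac{8c^4\,dk\,dl}{(p^2+c^2k^2+c^2l^2)^3}=\frac{\pi c^2}{p^4}.
\end{equation}

\subsection{Partial sums of the field}

A block-constant background couples through the cubic vertex only to $\psi^A_\gamma=\sum_{\alpha\in A}\phi_{\alpha\gamma}$. Let $G=(p^2+\lambda)^{-1}$, with eigenvalues $G_k=1/(p^2+c^2k^2)$, and let $\chi^A$ be the indicator vector of $A$. Then
\begin{equation}\label{psi}
\langle\psi^A_\gamma\psi^B_{\gamma'}\rangle=\delta_{AB}H^A_{\gamma\gamma'}+\frac1{p^2}\chi^B_\gamma\chi^A_{\gamma'},\qquad
H^A=\begin{cases}W&\text{on }A,\\ n_AG&\text{on every other group},\end{cases}
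\end{equation}
where $H^A$ is block diagonal. Whenever two groups are involved, this follows from the preceding subsection, because $\lambda$ annihilates the constant vector. Inside one group, (\ref{psi}) defines the ultrametric matrix $W$. Two replicas of $A$ with zero overlap belong to different subgroups, and the two-group result applied to these gives $\langle\psi^A_\gamma\psi^A_{\gamma'}\rangle=1/p^2$. Hence $W(0)=0$. If $W_k$ denotes the eigenvalues of $W$, it follows that $\Tr_A(WG^i)=n_A\T(W_kG_k^i)$.

To find $W_k$, apply the source $\sum_\gamma f_\gamma\psi^A_\gamma$, where $f$ is an eigenvector of level $k$. It is constant on the blocks of size $k$ and sums to zero on those of the adjacent outer level. We solve $(M\phi)_{\alpha\beta}=f_\alpha+f_\beta$ by $\phi_{\alpha\beta}=F_{\alpha\beta}(f_\alpha+f_\beta)$, with $F$ ultrametric and $F_{\alpha\alpha}=0$. For $\alpha\cap\beta=x$ one has $(qF)(x)=\hat q_xF(x)-\int_0^1dy\,q(\min(x,y))F(y)$ and
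\[
\sum_\gamma q_{\alpha\gamma}F_{\gamma\beta}f_\gamma=
\begin{cases}F(x)\hat q_kf_\alpha+q(x)\hat F_kf_\beta,&x<k,\\
\big[(qF)(x)+\int_0^kdy\,q(y)F(y)-kq(k)F(k)\big]f_\alpha,&x>k.\end{cases}
\]
In both cases the equation becomes
\begin{equation}\label{LA}
L_k(x)F(x)+w\int d\sigma_k(y)\,q(\min(x,y))F(y)=1,
\end{equation}
with
\[
L_k(x)=p^2+c^2(k^2-x^2)\Theta(k-x),\qquad d\sigma_k(y)=\big[1+\Theta(y-k)+k\delta(y-k)\big]dy .
\]
The response of $\psi^A$ is $(\hat F_k+\hat F_0)f$, so $W_k=-\int d\sigma_k\,F$.

Put $\Phi=L_kF$. Differentiating (\ref{LA}) gives
\begin{equation}\label{ode}
\Phi(0)=1,\qquad \Phi'(0)=2c^2W_k,\qquad \Phi''=2c^2\sigma_k'\Phi/L_k .
\end{equation}
For $x>k$ and $x_1\to\infty$, the solution is proportional to $e^{-2cx/p}$. The delta function then yields $\Phi'/\Phi=-2c/p-2c^2k/p^2$ just below $x=k$. For $x<k$ introduce
\[
\xi=cx\sqrt{G_k},\qquad z=ck\sqrt{G_k},\qquad \bar z=\sqrt{1-z^2}=p\sqrt{G_k}.
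\]
We arrive at the Gegenbauer equation familiar from Ref.~\cite{beyond},
\[
(1-\xi^2)\Phi_{\xi\xi}=2\Phi,\qquad \Phi_\xi=-D\Phi\ \text{ at }\xi=z,\qquad D=2(z+\bar z)/\bar z^2 .
\]
Let $\mathsf C=1+\xi^2+\dots$ and $\mathsf S=\xi+\xi^3/3+\dots$ be its even and odd solutions. Their Wronskian is one. Then $\Phi=\mathsf C-R\,\mathsf S$ and
\begin{equation}\label{W}
W_k=-\frac{\bar z\,R(z)}{2cp},\qquad R(z)=\frac{\mathsf C'(z)+D\,\mathsf C(z)}{\mathsf S'(z)+D\,\mathsf S(z)},\qquad R(0)=2 .
\end{equation}
The differential equation gives $R'=(D'-D^2+2/\bar z^2)/(\mathsf S'+D\mathsf S)^2$, and the numerator equals $-6z/\bar z^3$. Thus
\begin{equation}\label{omega}
R'(z)=-6z\,\omega(z),\qquad \omega(z)=\frac{\bar z}{[\bar z^2\mathsf S'(z)+2(z+\bar z)\mathsf S(z)]^2}.
\end{equation}

The loops will require the pure numbers $J_i=p^{2i+2}\,\T(W_kG_k^i)$. Using $k=pz/(c\bar z)$ and then $R=2+\int_0^zR'$, we find
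\begin{align}
J_i&=\frac12\int_0^1dz\,\frac{\bar z}z\frac d{dz}\big(R\,\bar z^{2i+1}\big)=-(2i+1)\int_0^1dz\,(1-z^2)^i-3I_i,\notag\\
I_i&=\int_0^1dz\,\omega(z)B_i(z),\qquad B_i(z)=(1-z^2)^{i+1}-(2i+1)\,z\int_z^1ds\,(1-s^2)^i .\label{I}
\end{align}
Explicitly, $B_2=(1-z)^3(1+z/3)$ and $B_3=(1-z)^4(1+4z/5+z^2/5)$, and
\begin{equation}\label{J}
J_2=-\tfrac83-3I_2,\qquad J_3=-\tfrac{16}5-3I_3,\qquad I_2\approx0.13897,\qquad I_3\approx0.12755 .
\end{equation}
The values of $I_2$ and $I_3$ are obtained in Appendix~\ref{A}.

These integrals are dominated by $k\sim p/c$. Levels with $ck\gg p$ contribute a fraction of order $(p/ck)^{2i+2}$. The plateau also enters through the boundary condition of (\ref{ode}), but at fixed $k$ this effect is exponentially small in $m_s/p$. The limit $x_1\to\infty$ is thus justified.

\section{One-loop contributions to the zero-overlap vertices}\label{loop}

Switch on a background $Q_{AB}$ between the groups. For later use, we also allow an extra mass $\mu$ for the fields joining $A$ and $B$. The tree action density is
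\begin{equation}\label{treeQ}
\sum_{A<B}n_An_B\Big[\frac Z2(\nabla Q_{AB})^2+\frac\mu2Q_{AB}^2-\frac u6Q_{AB}^4\Big]-w\sum_{A<B<C}n_An_Bn_C\,Q_{AB}Q_{BC}Q_{CA}.
\end{equation}
The background changes the quadratic form of the fluctuations in two ways. It replaces $p^2$ by $\tilde p^2=p^2+\mu-2uQ_{AB}^2$ in the $AB$ sector, and it adds
\[
V=-w\sum_{A<B}Q_{AB}\,\psi^A\!\cdot\psi^B,\qquad \psi^A\!\cdot\psi^B=\sum_\gamma\psi^A_\gamma\psi^B_\gamma .
\]

\subsection{The two-group potential}

Let $Q_{AB}=Q$ be constant. Other groups contribute additional factors $n_C$ and can be ignored. First integrate over the fields joining $A$ and $B$. This gives their determinant, together with the following term for the fields inside the groups:
\[
-\frac{w^2Q^2}2\Big[n_B\,\psi^A\!\cdot\tilde G\psi^A+n_A\,\psi^B\!\cdot\tilde G\psi^B+\frac2{\tilde p^2}(\chi^A\!\cdot\psi^A)(\chi^B\!\cdot\psi^B)\Big].
\]
Here $\tilde G=(\tilde p^2+\lambda)^{-1}$, and each $\psi$ is restricted to its own group. At order $n_An_B$, only the averages of the first two terms and the second cumulant of the third survive. Since $\langle(\chi^A\!\cdot\psi^A)^2\rangle=n_AW_0$, the one-loop potential divided by $n_An_B$ is
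\begin{equation}\label{V2}
\int_p\Big\{\frac12\T_k\T_l\ln(\tilde p^2+\lambda_k+\lambda_l)-w^2Q^2\Big[\T\frac{W_k}{\tilde p^2+\lambda_k}+\frac1{p^2\tilde p^2}\Big]-\frac{w^4Q^4W_0^2}{2\tilde p^4}\Big\}.
\end{equation}
By (\ref{G00}), the first term is $-\pi c^2/(2\tilde p^2)$ up to a constant. We also have $W_0=-1/(cp)$ and $c^2=w^2/(4u)$. The terms in $Q^4$ and $\mu Q^2$ are therefore
\[
-uw^2Q^4\Big[\frac\pi2+2(J_2+1)+2\Big]\int_p\frac1{p^6}+\mu w^2Q^2\Big[\frac\pi2+J_2+1\Big]\int_p\frac1{p^6}.
\]

\subsection{The gradient term}

Apply (\ref{psi}) to $-\frac12\langle V^2\rangle$ at external momentum $\mathbf p'$. The crossed pairing vanishes, since it would put one summation index in both $A$ and $B$. The direct pairing adds to the inverse propagator of $Q_{AB}$ the term
\[
-2w^2\int_p\Big\{\T\big[W_k(p)\,G_k(\mathbf p+\mathbf p')\big]+\frac1{p^2(\mathbf p+\mathbf p')^2}\Big\}.
\]
In six dimensions, the angular average of $G_k(\mathbf p+\mathbf p')$ contains $p'^2(-G_k^2+\frac23p^2G_k^3)$. Hence
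\[
\delta Z=-2w^2\Big[-J_2+\frac23J_3-\frac13\Big]\int_p\frac1{p^6}.
\]

\subsection{The three-group term}

The third cumulant of $V$ gives
\[
-w^3Q_{AB}Q_{BC}Q_{CA}\int_p\big\langle(\psi^A\!\cdot\psi^B)(\psi^B\!\cdot\psi^C)(\psi^C\!\cdot\psi^A)\big\rangle_{\rm conn},
\]
with eight pairings. Consider first the one that joins equal group labels on all three lines.
\begin{itemize}
\item Three factors $H$ give $\Tr(H^AH^BH^C)=3n_An_Bn_C\,\T(W_kG_k^2)$.
\item Replacing one $H$ by the second term of (\ref{psi}) gives $3n_An_Bn_C/p^6$ in total.
\item Replacing two or three of them gives zero, as an index would lie in two groups.
\end{itemize}
The six pairings with the legs interchanged at one or two vertices vanish for the same reason. With the legs interchanged at all three vertices, each index runs over one group, and the result is $n_An_Bn_C/p^6$. Altogether,
\[
\delta w=w^3(3J_2+4)\int_p\frac1{p^6}.
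\]

\subsection{Summary and checks}

Comparing with (\ref{treeQ}), each $X\in\{Z,w,u,\mu\}$ changes by $\delta X/X=\gamma_X\,w^2\int_pp^{-6}$, where
\begin{equation}\label{gammas}
\begin{aligned}
\gamma_Z&=2J_2-\tfrac43J_3+\tfrac23&&=-\tfrac25-6I_2+4I_3&&\approx-0.724,\\
\gamma_w&=3J_2+4&&=-4-9I_2&&\approx-5.251,\\
\gamma_u&=3\pi+12J_2+24&&=3\pi-8-36I_2&&\approx-3.578,\\
\gamma_\mu&=\pi+2J_2+2&&=\pi-\tfrac{10}3-6I_2&&\approx-1.026 .
\end{aligned}
\end{equation}

The replica algebra can be tested in two known limits. At the critical point $\lambda=0$, and (\ref{LA}) gives $W_k=-2/p^2$, so all $J_i=-2$. Then $\gamma_Z=-2/3$ and $\gamma_w=-2$, which reproduce the critical fixed point $g=\epsilon/2$ and $\eta=-\epsilon/3$ \cite{HLC,PT}. In the near infrared the plateau dominates (\ref{LA}), so $W_0=-2/(p^2+2wq_1)$. The last term of (\ref{V2}) then reproduces (\ref{ugen}). Appendix~\ref{B} provides a test in the far infrared itself.

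\section{Calculation of the order parameter function}\label{order}

\subsection{The flow equations}

Integrate out a momentum shell at $\kappa=m_se^{-t}$. For blocks with $m\ll x_\kappa$, the result can be expanded in $Q$, gradients and $m$. Such a block differs from a group of Sec.~\ref{free} only at overlaps of order $m$. By (\ref{trace}) and (\ref{ode}), this changes the coefficients by positive powers of $m/x_\kappa$, which go into irrelevant terms or into the mass term. The marginal terms are those of Sec.~\ref{loop}.

Two further effects enter only at the next order in $g$. The irrelevant terms generated by earlier shells have relative size $g$. Also, the couplings appropriate to a level $k\gg x_\kappa$ differ from the running ones by a fraction of order $g\ln(k/x_\kappa)$, while the weight of that level falls as a power.

Restoring $Z$ by $p^2\to Zp^2$, we obtain
\begin{equation}\label{flow}
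\frac{d\ln X}{dt}=\gamma_X\,g,\qquad\quad \frac{dg}{dt}=\epsilon g-bg^2,\qquad\quad b=3\gamma_Z-2\gamma_w=\frac{34}5+12I_3\approx8.331 .
\end{equation}
Since $I_3>0$, the sign of $b$ does not depend on any numerical evaluation. With $g_0$ the coupling at $\kappa=m_s$, the solution is
\begin{equation}\label{E}
g=\frac{g_0e^{\epsilon t}}{E(t)},\qquad X(t)=X(0)\,E(t)^{\gamma_X/b},\qquad E(t)=1+\frac{bg_0}\epsilon\big(e^{\epsilon t}-1\big).
\end{equation}
In particular $w$ and $u$ remain positive, so the flow preserves the continuous RSB solution.

To compute $x(q)$, stop the flow where $q_\kappa=q$. The remaining loops contain no large ratio of scales. They converge in the infrared, because for $x>0$ the propagators in the equation of state grow at most as $p^{-3}$ \cite{beyond}. They therefore give relative corrections of order $g$, and (\ref{tree}) applies with the running couplings. For $q/q_1$ bounded away from one,
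\begin{equation}\label{xq}
x(q)=x_1\frac q{q_1}\Big[E\Big(\ln\frac{q_1}q\Big)\Big]^{a/b},\qquad a=\gamma_u-\gamma_w=3\pi-4-27I_2\approx1.673 .
\end{equation}
This sums the leading logarithms $[g_0\ln(q_1/q)]^j$ for all $j$. The bound (\ref{bound}) alone already gives $a>0$.

Near $T_c$, the initial value is $g_0=x_1/6$ to leading order in $x_1$ and $\epsilon$ \cite{PT,T14}. The running between the two mass scales changes it only by a fraction of order $x_1\ln x_1$.

\subsection{Above six dimensions}

For $\epsilon<0$ the coupling $g$ decays as $\kappa^{d-6}$, and $E$ tends to the finite limit $1+bg_0/|\epsilon|$. Thus $\rho=1$ and $P(0)$ is finite. For small $|\epsilon|$, Eq.~(\ref{xq}) shows that $P(q)$ approaches $P(0)$ from below, with a correction proportional to $q^{d-6}$.

\subsection{In six dimensions}

Now $E=1+bg_0t$, and
\begin{equation}\label{P6}
P(q)\simeq\frac{x_1}{q_1}\Big[1+bg_0\ln\frac{q_1}q\Big]^{a/b},\qquad a/b\approx0.201 .
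\end{equation}
Expanding (\ref{xq}) to first order, the small-$r$ behavior of the remainder in (\ref{old}) is
\begin{equation}\label{rlnr}
\frac a6\,x_1\,r\ln r+O(x_1r),\qquad a/6\approx0.279 .
\end{equation}
The expansion of $q(x)$ in $x_1$ is therefore not uniform in $r$. It has to be replaced by (\ref{xq}) once $x_1|\ln r|$ is of order one.

\subsection{Below six dimensions}

For $\epsilon>0$, Eq.~(\ref{flow}) has the infrared stable fixed point
\begin{equation}\label{gstar}
g^*=\epsilon/b\approx0.120\,\epsilon .
\end{equation}
There $Z\sim\kappa^{-\eta_0}$, and the scales (\ref{scales}) behave as $q_\kappa\sim\kappa^\Delta$ and $x_\kappa\sim\kappa^\theta$. To first order in $\epsilon$,
\begin{equation}\label{exps}
\begin{aligned}
\eta_0&=\gamma_Zg^*&&\approx-0.087\,\epsilon,\\
\Delta&=1+\tfrac12(\gamma_u-\gamma_Z)g^*&&\approx1-0.171\,\epsilon,\\
\theta&=1+\big(\gamma_w-\tfrac12\gamma_u-\tfrac12\gamma_Z\big)g^*&&\approx1-0.372\,\epsilon .
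\end{aligned}
\end{equation}
The constancy of $g$ relates them by $2\Delta+2\theta=d-2+\eta_0$. Eliminating $\kappa$ gives
\begin{equation}\label{rho}
\rho=\frac\Delta\theta=1+\frac{3\pi-4-27I_2}{34/5+12I_3}\,\epsilon+O(\epsilon^2)\approx1+0.201\,\epsilon,\qquad P(q)\sim q^{-0.201\epsilon}.
\end{equation}

Just below $T_c$ the flow starts at the critical value $g_0=\epsilon/2$, with $x_1=3\epsilon$. We then obtain the universal crossover function
\begin{equation}\label{cross}
x(q)=3\epsilon\,\frac q{q_1}\Big\{1+\frac b2\Big[\Big(\frac{q_1}q\Big)^\epsilon-1\Big]\Big\}^{a/b}.
\end{equation}
Its relative error is $O(\epsilon\ln\epsilon)$ at fixed $\epsilon\ln(q_1/q)$.

\section{The zero-overlap propagator and related exponents}\label{prop}

\subsection{The exponent $\zeta$}

With $Z$ restored, (\ref{G00}) reads $\pi w^2/(4uZ^2p^4)$. The flow is now stopped by the external momentum, at $\kappa=p$. Softer loop momenta give no further logarithm near six dimensions, since no free propagator is more singular than $p^{-4}$ \cite{beyond}. For $p\ll m_s$ we find
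\begin{equation}\label{Gres}
G^{00}_{11}(p)=\frac{\pi wq_1}{2x_1\,p^4}\Big[E\Big(\ln\frac{m_s}p\Big)\Big]^{-a'/b},\qquad a'=\gamma_u+2\gamma_Z-2\gamma_w\approx5.476,
\end{equation}
where the prefactor refers to the scale $m_s$.

For $d>6$ the $p^{-4}$ law survives, with a renormalized amplitude. In six dimensions,
\[
G^{00}_{11}\sim p^{-4}\,|\ln p|^{-0.657}.
\]
Below six dimensions,
\begin{equation}\label{zeta}
\zeta=d-2\Delta=4-\frac{3\pi-4/5-30I_2+8I_3}{34/5+12I_3}\,\epsilon+O(\epsilon^2)\approx4-0.657\,\epsilon .
\end{equation}
By (\ref{bound}), the fraction exceeds $0.49$. The disagreement with the coefficient $1/3$ in (\ref{conj}) is therefore independent of the quadrature.

\subsection{The replicon band}

When $x$, $k$ and $l$ are of the same small order, the replicon masses are $(w^2/4u)(k^2+l^2-2x^2)$, with the couplings taken at that scale. The nonnegative spectrum found in Ref.~\cite{T14} thus persists, in leading order, down to arbitrarily small overlaps. For $d<6$ its degree of homogeneity in $(x,k,l)$ changes from $2$ to
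\[
(2-\eta_0)/\theta\approx2+0.831\,\epsilon .
\]

\subsection{Magnetic field and bond chaos}

A field $h$ adds a term proportional to $h^2\sum_{\alpha\beta}\phi_{\alpha\beta}$. Being linear in $\phi$, it needs no renormalization of its own. Its dimensionless strength at the fixed point is proportional to $h^2x_\kappa^2q_\kappa\kappa^{-d}$. It cuts off the zero-field scaling at the length
\begin{equation}
\xi_h\sim|h|^{-2/y_h},\qquad y_h=d-2\theta-\Delta\approx3-0.084\,\epsilon .
\end{equation}

For two copies whose bonds differ by a small random amount $\delta$, the fields joining the copies acquire a mass $\mu\propto\delta^2$ \cite{Kondor}. Taking $A$ and $B$ in different copies, we see that $\mu$ flows with $\gamma_\mu$. The copies decorrelate when $\mu\sim Z\kappa^2$, that is, at the length
\begin{equation}
\xi_\delta\sim|\delta|^{-2/y_\mu},\qquad y_\mu=2+(\gamma_\mu-\gamma_Z)g^*\approx2-0.036\,\epsilon .
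\end{equation}

\section{Discussion}\label{disc}

Below six dimensions the RSB phase involves two weakly coupled fixed points. The critical one, $g=\epsilon/2$, determines how $q_1$ and the masses depend on temperature, as shown in Refs.~\cite{PT,T14}. The zero-overlap one, $g^*\approx0.120\epsilon$, determines the behavior at small $q$ and $p$. It is reached without tuning, and its exponents do not depend on $g_0$. They should therefore hold at any temperature whose effective couplings lie in its basin of attraction. The proposal (\ref{conj}) fails because it uses the exponents of the first fixed point in the domain of the second.

The calculation carries over to long-range models \cite{KAS} with kinetic term $p^s$, $s<2$, and $\epsilon=3s-d$. One replaces $p^2$ by $p^s$ throughout, which leaves the $J_i$ unchanged, and sets $\gamma_Z=0$. This gives
\[
\zeta=2s-\frac{3\pi-18I_2}{8+18I_2}\,\epsilon\approx2s-0.659\,\epsilon .
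\]
One-dimensional simulations like those of Ref.~\cite{JRY} can be made at small $\epsilon$ and could test this.

The results have three limitations. First, we have assumed a continuous Parisi solution at small $x$ and found it consistent with its own fluctuations. This does not exclude nonperturbative effects, and it says nothing about the neighborhood of $x_1$.

Second, the exponentiation of the logarithms rests on the RG argument of Secs.~\ref{model} and \ref{order}. The single logarithm in $q(x)$ has been obtained in two ways, but the squared logarithm of the next order has not been checked by a separate diagrammatic calculation.

Third, (\ref{rho}) suggests that $P(0)$ grows with the system size as $L^{\Delta-\theta}\approx L^{0.2\epsilon}$, whereas three-dimensional simulations find a nearly constant value \cite{Janus}. First order in $\epsilon$ cannot decide whether this is a real conflict. The two-loop flow would be the natural next step.

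\appendix

\section{The integrals $I_2$ and $I_3$}\label{A}

The series $\mathsf S=\sum_js_j\xi^j$ runs over odd $j$, with
\[
s_1=1,\qquad s_{j+2}=\frac{j^2-j+2}{(j+1)(j+2)}\,s_j .
\]
All coefficients are positive, so $\mathsf S\ge z$ and $\mathsf S'\ge1$. The denominator in (\ref{omega}) is therefore at least
\[
(1+z^2+2z\bar z)^2\ge\bar z\,[1+4z+4z^2(z+\bar z)]\ge\bar z\,(1+2z)^2 .
\]
Together with $0\le B_3\le B_2\le(1-z)^2$, this proves
\begin{equation}\label{bound}
0<I_3<I_2<\int_0^1dz\,\frac{(1-z)^2}{(1+2z)^2}=1-\frac34\ln3<0.1761 .
\end{equation}

The quadrature needed for the quoted digits can be done by hand. Summing the series gives the following values.
\[
\begin{array}{c|ccc}
z&\omega&\omega B_2&\omega B_3\\\hline
0&1&1&1\\
0.1&0.668827&0.503827&0.474800\\
0.2&0.448666&0.245031&0.214647\\
0.3&0.303478&0.114502&0.091664\\
0.4&0.207042&0.050684&0.036278\\
0.5&0.142076&0.020719&0.012876\\
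0.6&0.097538&0.007491&0.003875\\
0.7&0.06637&0.002210&0.000891\\
0.8&0.04392&0.000445&0.000124\\
0.9&0.0267&0.000035&0.000005\\
1&0&0&0
\end{array}
\]
The trapezoidal sums are $0.144494$ and $0.133516$.

At the origin $\omega=1-4z+\frac{15}2z^2-\frac{16}3z^3+\dots$. The first and third derivatives of the integrands there are $(-20/3,-200)$ for $I_2$ and $(-36/5,-248)$ for $I_3$. At $z=1$ the integrands vanish at least as $(1-z)^{7/2}$. Adding the Euler-Maclaurin corrections $10^{-2}f'(0)/12-10^{-4}f'''(0)/720$, with $f$ the integrand, gives the values in (\ref{J}). The next corrections are below $10^{-6}$.

\section{The small-$x$ logarithm from the equation of state}\label{B}

Here we avoid the division into groups and expand the usual one-loop equation of state \cite{beyond},
\[
2\tau q(x)+w(q^2)(x)+\tfrac23uq(x)^3+\int_p\big[wY(x)+2uq(x)G^{xx}_{11}\big]=0,
\]
where, for $x_1\to\infty$,
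\[
Y(x)=-\int_0^xdy\,G^{yy}_{1x}-xG^{xx}_1-2\int_x^\infty dy\,G^{xy}_1 .
\]
We use units with $p=c=u=1$, so that $w=2$ and $q=x$.

The inversion formulae for ultrametric matrices \cite{block,beyond} read in this limit
\begin{align*}
G^{xy}_1&=-\int_0^\infty\frac{dk}{\nu_kk}\,\partial_kF_k(x,y),\qquad F_k(x,y)=\frac{8\,\mathcal G_k(x,y)}{L_k(x)L_k(y)},\\
G^{yy}_{1x}&=G^{yy}_1-\int_y^x\frac{dk}{4k}\,\partial_kF_k(y,y)+\int_y^\infty\!dk\int_y^x\!dl\,\frac8{(1+k^2+l^2-2y^2)^3}.
\end{align*}
The weight $\nu_k$ is $1$, $2$ or $4$ according as $k$ is below, between or above $x$ and $y$. The component $G^{yy}_{11}$ follows by sending $x\to\infty$ in the second line. Finally, $\mathcal G_k$ is the Green function of $-\partial_x^2+2\sigma_k'/L_k$ that vanishes at the origin.

For $k>x$ and $y\ge x$, Eq.~(\ref{ode}) gives $\mathcal G_k(x,y)=(x+G_kx^3/3+\dots)\,\Phi(y)$. At small argument,
\[
\Phi(x)=1+2W_kx+G_kx^2+\tfrac23W_kG_kx^3+\dots,
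\]
and $W_k=-1+2k^2-4k^3+\dots$ by (\ref{omega}). For $k<x\ll1$, first order perturbation theory in $\sigma_k'/L_k$ gives
\[
\partial_k\mathcal G_k(x,x)=-4k^2(1-4x+\dots).
\]
Using also $\T G_k^2=3\pi/4$, we find, up to third order terms,
\begin{align*}
G^{xx}_1&=\tfrac{3\pi}2x+(8+4J_2)x^2,\\
G^{yy}_{1x}&=\tfrac{3\pi}2x+(8+4J_2)y^2,\\
G^{xx}_{11}&=\pi+(4\pi+8+8J_2)x^2 .
\end{align*}

For the last integral in $Y$ define, for $k>x$,
\[
N_k=\int_{y>x}d\sigma_k(y)\,F_k(x,y)=-8\big[W_kG_kx+G_k^2x^2+\tfrac73W_kG_k^2x^3+\dots\big].
\]
It satisfies
\[
\partial_kN_k=\int_x^\infty dy\,[1+\Theta(y-k)]\,\partial_kF_k(x,y)+k\frac d{dk}F_k(x,k).
\]
For $k<x$ one has instead $\int_x^\infty dy\,F_k(x,y)=4\mathcal G_k(x,x)$. Therefore
\[
\int_x^\infty dy\,G^{xy}_1=-4\int_0^x\frac{dk}k\,\partial_k\mathcal G_k(x,x)-\frac14\int_x^\infty\frac{dk}k\,\partial_kN_k-\frac14F_x(x,x).
\]
Up to $O(x^4)$, these three terms are, in turn,
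\[
8x^2-32x^3,\qquad -2J_1x-\big(\tfrac{3\pi}2+12\big)x^2+\big(20-\tfrac{14}3J_2\big)x^3,\qquad -2x+4x^2-\tfrac83x^3 .
\]
All terms in $x^2$ cancel in $Y$, leaving $Y=4(J_1+1)x+(4J_2+\frac{56}3)x^3$. Hence
\[
wY+2uqG^{xx}_{11}=(2\pi+8J_1+8)\,x+\tfrac83\,(3\pi+9J_2+20)\,x^3+O(x^4).
\]

The linear term shifts $\tau$. In the original units the cubic term is $\frac23a\,uw^2q^3/p^6$, with $a=3\pi+9J_2+20$. This is exactly $\gamma_u-\gamma_w$ of (\ref{gammas}). In six dimensions, integration over $\sqrt u\,q<p<m_s$ multiplies the term $\frac23uq^3$ of the equation of state by $1+ag_0\ln(q_1/q)$. Differentiating twice with respect to $q$ gives, to logarithmic accuracy,
\[
x=\frac{2uq}w\Big[1+ag_0\ln\frac{q_1}q\Big],
\]
in agreement with (\ref{xq}) and (\ref{rlnr}).

\end{document}
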